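# Skew-product representations of Dunkl processes with arbitrary multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We represent the Dunkl process as a skew-product of its radial part and a Markov chain on the reflection group, for every root system, every multiplicity function $k\ge 0$ and every starting point. This removes the two hypotheses of Chybiryakov's representation, namely $k\ge\frac12$ and a starting point off the reflecting hyperplanes. The construction is pathwise and uses random folds in place of random reflections. We also show that the reflections, read in the fundamental chamber, determine the process from its radial part if and only if those two hypotheses hold.

**Résumé.** Nous représentons le processus de Dunkl comme produit semi-direct de sa partie radiale et d'une chaîne de Markov sur le groupe de réflexions, pour tout système de racines, toute multiplicité $k\ge0$ et tout point de départ. La construction est trajectorielle et repose sur des pliages aléatoires.

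## 1. Introduction

Dunkl processes were introduced by Rösler and Voit [15] and developed by Gallardo and Yor [8, 9]; see [5] for a survey. Such a process $X$ is attached to a root system $R$, with reflection group $W$, and to a multiplicity function $k\ge0$. It jumps by reflections, while its projection $Y$ on a closed Weyl chamber, the radial part, is a diffusion. The skew-product problem is to recover $X$ from $Y$ and an independent noise.

In dimension one, a decomposition by means of a time-changed Poisson process was given in [8]. Chybiryakov ([4], Theorem 19) treated every dimension, assuming that $k\ge\frac12$ and that $X_0$ lies on no reflecting hyperplane. He inserts the jumps one root at a time, and obtains a closed formula for the steps which satisfy a symmetry condition. Later versions keep the restriction on $k$: see Schapira [17] for Heckman–Opdam processes, Chapon [3] for the affine type $\tilde A_1$, and Andraus [1], who writes $X_t=w_tY_t$ with a jump process on $W$ when $k>\frac12$. We know of no representation for general root systems in the remaining range, which contains Dyson's Brownian motion in its colliding regime.

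In that range $Y$ reaches the walls, and the clock $\int(\alpha\cdot Y_s)^{-2}ds$ is infinite immediately after each visit to the wall of $\alpha$. Infinitely many reflections then occur, and their product has no meaning. We replace each reflection by a pair of *folds*, which overwrite the side of the wall instead of reversing it. Of a string of folds attached to one wall only the last one matters. Since $Y$ never meets two walls at once, by a theorem of Lépingle [12], the product of all the folds is well defined.

Three ingredients are borrowed. Folding operators were used by Demni and Lépingle [7] to project Brownian motion on a chamber. Giving random signs to excursions, as we do on walls of multiplicity zero, is classical [11]. Our treatment of singular starting points is a coupling from the past in the sense of Propp and Wilson [13].

Sections 2 and 3 fix the notations and state the results that we quote. In Section 4 we study the radial part near the walls and attach random marks to it. Section 5 contains the main result, Theorem 9: for every $k\ge0$ and every starting point, exactly one path above $Y$ obeys the marks, and it is the Dunkl process. In Section 6 we find the exact range in which reflections suffice, and give there a closed formula valid for all root systems. We also extend the intermediate processes of [4], and the two-parameter Dunkl processes, to all $k\ge0$.

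## 2. Notations

Let $R\subset\mathbb R^n$ be a nonempty reduced root system with $\alpha\cdot\alpha=2$ for all $\alpha\in R$. The reflection in $H_\alpha=\alpha^\perp$ is $\sigma_\alpha x=x-(\alpha\cdot x)\alpha$, and these reflections generate $W$. Fix a positive subsystem $R_+$ with simple roots $S$, and put $R_-=-R_+$,
$$C=\{x:\alpha\cdot x>0\text{ for all }\alpha\in R_+\},\qquad E=\mathbb R^n\setminus\bigcup_{\alpha\in R}H_\alpha .$$
Let $\pi(x)$ be the point of $\overline C$ in the orbit of $x$. Each $x\in E$ equals $w\pi(x)$ for a unique $w\in W$, which we call the *label* of $x$.

We use three facts from [10], Chapter 1. First, $w\sigma_\alpha w^{-1}=\sigma_{w\alpha}$. Second, the stabilizer $W_x$ of $x$ is generated by the reflections which fix $x$. Third, in any root system, each element $\ne1$ of the reflection group sends some positive root to a negative one.

A multiplicity function is a $W$-invariant map $R\to[0,\infty)$. For two multiplicity functions $k,l$ and a set $\Gamma=-\Gamma\subset R$, define on $E$
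$$\mathcal L^\Gamma_{k,l}u(x)=\frac12\Delta u(x)+\sum_{\beta\in R_+}k(\beta)\frac{\nabla u(x)\cdot\beta}{x\cdot\beta}+\sum_{\beta\in\Gamma\cap R_+}l(\beta)\frac{u(\sigma_\beta x)-u(x)}{(x\cdot\beta)^2}.\tag{1}$$
The Dunkl process is the càdlàg Markov process generated by $\mathcal L_k:=\mathcal L^R_{k,k}$. We write $\mathbf C^2_K(E)$ for the $\mathbf C^2$ functions with compact support in $E$.

## 3. Preliminaries

Let $D_k$ be the Dunkl kernel and $e_\xi=D_k(\cdot,i\xi)$ for $\xi\in\mathbb R^n$.

**Theorem 1** ([15, 16]). *Let $k\ge0$.*

(a) *The Dunkl process is a Feller process with transition densities $p_t(x,z)$ which are jointly continuous for $t>0$. If $X$ starts at $x$ and $v\in W$, then $vX$ is the Dunkl process started at $vx$. The norm $\|X\|$ is a Bessel process of dimension $n+2\sum_{\alpha\in R_+}k(\alpha)$.*

(b) *The function $e_\xi$ is smooth, $|e_\xi|\le1$, $\mathcal L_ke_\xi=-\frac12\|\xi\|^2e_\xi$, and*
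$$\int e_\xi(z)p_t(x,z)\,dz=e^{-t\|\xi\|^2/2}e_\xi(x).$$
*A probability measure on $\mathbb R^n$ is determined by the integrals of the functions $e_\xi$.*

The next statement combines Theorem 1, Lemma 2 and Theorem 4 of [12], which builds on [2]. We apply them to the potentials $-k(\alpha)\log(\alpha\cdot y)$, where the value $k(\alpha)=0$ is allowed.

**Theorem 2** ([12]). *Let $y\in\overline C$ and let $B$ be a Brownian motion in $\mathbb R^n$. The equation*
$$Y_t=y+B_t+\sum_{\alpha\in R_+}k(\alpha)\,\alpha\int_0^t\frac{ds}{\alpha\cdot Y_s}+\int_0^t\nu_s\,dL_s\tag{2}$$
*has a unique strong solution with $Y$ continuous in $\overline C$. Here $L$ is continuous and nondecreasing, $dL$ is carried by $\{Y\in\partial C\}$, and $\nu_s$ is a unit inward normal at $Y_s$. Almost surely:*

(a) *the integrals in (2) converge, and $\{t:Y_t\in\partial C\}$ has Lebesgue measure zero;*

(b) *at no time $t>0$ does $Y_t$ lie on two different hyperplanes $H_\alpha$.*

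By uniqueness, $Y$ is a Markov process. For $k>0$ it is known to be the radial Dunkl process [6]. Theorem 9 will show this for all $k\ge0$.

We shall use one further fact, in Section 6 only. The radial Dunkl process started in $C$ almost surely avoids $\partial C$ if $k\ge\frac12$ ([4], Proposition 6). It almost surely hits $\partial C$ if $0\le k(\alpha)<\frac12$ for some root ([6], Proposition 1 and the remark after it).

## 4. Study of the radial part and of its marks

Put
$$G=\{t\ge0:Y_t\in C\},\qquad Z_\alpha=\{t>0:Y_t\in H_\alpha\}.$$
By Theorem 2, $G$ is open and dense in $[0,\infty)$, and $(0,\infty)\setminus G$ is the disjoint union of the sets $Z_\alpha$, $\alpha\in S$. The last term of (2) equals $\sum_{\alpha\in S}\alpha L^\alpha_t$, with $dL^\alpha$ carried by $Z_\alpha$.

**Lemma 3.** *Almost surely, for all $\alpha\in S$, $\tau\in Z_\alpha$ and $\varepsilon>0$,*
$$\int_\tau^{\tau+\varepsilon}\frac{dt}{(\alpha\cdot Y_t)^2}=\infty .$$

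**Proof.** Let $U=\alpha\cdot Y$. Near $\tau$ the process $Y$ stays away from the other hyperplanes. Hence there
$$dU=\alpha\cdot dB+2k(\alpha)U^{-1}dt+b_t\,dt+2\,dL^\alpha$$
with $b$ bounded. Suppose that $U_{\tau+h}>\sqrt h$, and let $s$ be the last time before $\tau+h$ at which $U=\sqrt h$. Then $s>\tau$, and $L^\alpha$ is constant on $[s,\tau+h]$. Therefore
$$U_{\tau+h}\le\sqrt h+\sqrt2\,\|B_{\tau+h}-B_s\|+2k(\alpha)\sqrt h+O(h).$$
Lévy's modulus of continuity now gives $U_{\tau+h}^2=O(h\log(1/h))$, and $1/(h\log(1/h))$ is not integrable at $0$. □

Fix a second multiplicity function $l$. For the Dunkl process we shall take $l=k$.

**Definition 4.** A *mark* is a time together with a root, called its *type*. Given $Y$, we draw the following independently.

1. For each $\alpha\in R$, a Poisson process on $G$ with intensity $l(\alpha)(\alpha\cdot Y_t)^{-2}dt$. Its points are the marks *of the first kind* of type $\alpha$.
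2. For each component of $G$ whose left endpoint $\tau$ belongs to $Z_\alpha$, with $\alpha\in S$ and $l(\alpha)=0$, one mark *of the second kind* at time $\tau$. Its type is $\alpha$ or $-\alpha$, each with probability $\frac12$.

The marks of the first kind can be read from a Poisson random measure on $(0,\infty)^2\times R$, independent of $B$, with Lebesgue intensity on each copy of $(0,\infty)^2$. One keeps the atoms $(t,z,\alpha)$ with $z(\alpha\cdot Y_t)^2\le l(\alpha)$.

Almost surely, different marks have different times, and the following two properties hold.

**(M1)** A compact interval on which $\alpha\cdot Y$ does not vanish contains finitely many marks of type $\pm\alpha$.

**(M2)** If $\tau\in Z_\alpha$ is the left endpoint of a component of $G$, then each interval $[\tau,\tau+\varepsilon)$ contains a mark of type $\pm\alpha$.

When $l(\alpha)>0$, property (M2) follows from Lemma 3, because $G$ has countably many components.

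Let $a<b$ belong to $G$. We call $[a,b]$ *elementary of type $\alpha$* if all the marks in $(a,b]$ have type $\pm\alpha$ and $Y$ meets no hyperplane other than $H_\alpha$ during $[a,b]$.

**Lemma 5.** *Almost surely:*

(i) *Each $t>0$ is interior to arbitrarily short elementary intervals. Each interval with endpoints in $G$ splits into finitely many consecutive elementary intervals.*

(ii) *Let $[a,b]$ be elementary. If $Y$ hits $\partial C$ during $[a,b]$, then $(a,b]$ contains a mark. If $(a,b]$ contains marks, then it contains a last one, and $Y$ stays in $C$ strictly after that mark and up to time $b$.*

**Proof.** (i) If $t\in G$, then by (M1) some neighbourhood of $t$ lies in $G$ and contains at most one mark. Let $t\in Z_\alpha$. By Theorem 2(b) and (M1), some neighbourhood of $t$ contains no visit to another hyperplane and only finitely many marks of types other than $\pm\alpha$. None of these marks is at time $t$, so a smaller neighbourhood contains none. The two assertions follow from the density of $G$ and compactness.

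(ii) If $[a,b]\subset G$, there are finitely many marks. Otherwise let $\tau\in(a,b)$ be the last visit to $\partial C$. By (M2) there is a mark in $[\tau,b]$, and by (M1) the marks in this interval can accumulate only at $\tau$. □

## 5. Skew-product decomposition

Fix $\Gamma=-\Gamma\subset R$. For the Dunkl process we shall take $\Gamma=R$.

**Definition 6.** The *fold* of type $\alpha\in R$ is the map $f_\alpha:W\to W$ given by
$$f_\alpha(w)=\begin{cases}w\sigma_\alpha&\text{if }w\alpha\in\Gamma\cap R_-,\\ w&\text{otherwise.}\end{cases}$$
For a finite set $F$ of marks, $f_F$ is the composition of their folds, the earliest acting first.

Consider a coset $\{w,w\sigma_\alpha\}$. If $w\alpha\notin\Gamma$, then $f_\alpha$ and $f_{-\alpha}$ fix both its elements. If $w\alpha\in\Gamma$, then $f_\alpha$ maps both to the one which sends $\alpha$ into $R_+$, and $f_{-\alpha}$ maps both to the other. Hence
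$$f_{\alpha'}\circ f_{\alpha''}=f_{\alpha'}\qquad\text{for }\alpha',\alpha''\in\{\alpha,-\alpha\}.\tag{3}$$

Let $\Gamma=R$, and let $X$ be a path with $\pi(X)=Y$ and label $(w_t)_{t\in G}$. We say that $X$ *obeys the marks* if:

**(L1)** $X$ is continuous at each $t\notin G$;

**(L2)** on $G$ the label is right-continuous, it is locally constant away from the marks, and $w_t=f_\alpha(w_{t-})$ at a mark of type $\alpha$;

**(L3)** if there is a mark of the second kind of type $\alpha$ at time $\tau$, then $w_t\alpha\in R_+$ for $t>\tau$ close to $\tau$.

**Lemma 7.** *Almost surely:*

(i) *For $s<t$ in $G$ there is a finite set $F_0$ of marks in $(s,t]$ such that $f_F=f_{F_0}$ for every finite set $F\supset F_0$ of marks in $(s,t]$. The resulting maps $\Phi_{s,t}:=f_{F_0}$ satisfy $\Phi_{s,t}=\Phi_{r,t}\circ\Phi_{s,r}$ for $s<r<t$ in $G$. On an elementary interval, $\Phi$ is the fold of the last mark, or the identity if there is no mark.*

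(ii) *Call $w:G\to W$ a trajectory if $w_t=\Phi_{s,t}(w_s)$ for all $s<t$ in $G$. For a trajectory, $X_t=w_tY_t$ extends to a càdlàg path on $G\cup(0,\infty)$ which is continuous on $(0,\infty)\setminus G$.*

(iii) *Let $\Gamma=R$. A path above $Y$ obeys the marks if and only if it is right-continuous at $0$ and comes from a trajectory as in* (ii).

**Proof.** (i) Split $[s,t]$ into elementary intervals, and let $F_0$ consist of their last marks. Everything follows from (3).

(ii) On an elementary interval $[a,b]$ of type $\alpha$ we have $w_t\in\{w_a,w_a\sigma_\alpha\}$. At a time $\tau\in Z_\alpha\cap[a,b]$, both $w_aY_t$ and $w_a\sigma_\alpha Y_t$ tend to $w_aY_\tau$, and we define $X_\tau$ as this point. On $G$ the marks are locally finite.

(iii) The "if" part follows from (i) and (ii). Conversely, let $X$ obey the marks, and let $[a,b]$ be elementary of type $\alpha$. If $\tau\in Z_\alpha\cap[a,b]$, then (L1) gives $w_tY_\tau=X_\tau$ for $t\in G$ near $\tau$. The stabilizer of $Y_\tau$ is $\{1,\sigma_\alpha\}$. Together with (L2), this shows that the coset $\{w_t,w_t\sigma_\alpha\}$ is constant near every point of $[a,b]$, hence on all of $[a,b]\cap G$.

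If there is no mark, then $[a,b]\subset G$ and $w_b=w_a$. Otherwise let $\alpha'$ be the type of the last mark. Lemma 5(ii), with (L2) or (L3), gives $w_b\alpha'\in R_+$, that is, $w_b=f_{\alpha'}(w_a)$. In both cases $w_b=\Phi_{a,b}(w_a)$, and Lemma 5(i) concludes. □

For $x=w_0y\in E$ with $y\in C$, let $X^{l,\Gamma}$ be the path given by the trajectory $w_t=\Phi_{0,t}(w_0)$.

**Lemma 8.** *Put $X=X^{l,\Gamma}$ and $\mathcal L=\mathcal L^\Gamma_{k,l}$. Let $u\in\mathbf C^2(\mathbb R^n)$ be bounded, with $\mathcal Lu$ bounded on $E$. Suppose that $\Gamma=R$ or that $u\in\mathbf C^2_K(E)$. Then*
$$\mathbb E\,u(X_t)=u(x)+\mathbb E\int_0^t\mathcal Lu(X_s)\,ds .$$

**Proof.** For $t\in G$ put $m_t(w)=\mathbb P(w_t=w\mid Y)$. Given $Y$, the marks in disjoint intervals are independent, so the label is a Markov chain. On $G$ its forward equation is
$$\frac{d}{dt}m_t(w)=\sum_{\alpha\in R_+}\mathbb I_\Gamma(w\alpha)\frac{l(\alpha)}{(\alpha\cdot Y_t)^2}\big(m_t(w\sigma_\alpha)-m_t(w)\big),\tag{4}$$
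because exactly one of $w\alpha$ and $-w\alpha$ is negative.

*Behaviour of $m$ at a wall.* We work conditionally on $Y$. Let $I$ be a compact interval during which $Y$ meets no hyperplane other than $H_\alpha$. Let $\kappa$ bound the total intensity on $I$ of the marks of types other than $\pm\alpha$. Fix $w$ and put $m^\pm=m(w)\pm m(w\sigma_\alpha)$.

Take $r<r'$ in $I\cap G$. Deleting the marks of the other types from $(r,r']$ changes $w_{r'}$ with probability at most $\kappa(r'-r)$. The remaining marks preserve the coset $\{w,w\sigma_\alpha\}$. The last of them, if there is one, has a fair sign independent of $w_r$. Hence
$$|m^+_{r'}-m^+_r|\le2\kappa(r'-r),\qquad|m^-_{r'}-\theta m^-_r|\le2\kappa(r'-r).\tag{5}$$
Here $\theta=1$ if $w\alpha\notin\Gamma$. Otherwise $\theta$ is the conditional probability that $(r,r']$ contains no mark of type $\pm\alpha$. By (M2), this probability is zero if $Z_\alpha$ meets $(r,r')$.

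Thus $m^+$ is Lipschitz on $I\cap G$. Since $0\le\theta\le1$, both functions $\max(\pm m^-_t,0)-2\kappa t$ are nonincreasing there. So $m$ has locally finite variation. We extend it to $[0,\infty)$ by right limits. The extension is adapted to the usual filtration of $B$, since for $t\in G$ the value $m_t$ depends only on $Y$ up to time $t$. Letting $r\uparrow t$ and $r'\downarrow t$ in (5), we obtain
$$m_t(w)=m_t(w\sigma_\alpha)\qquad\text{if }t\in Z_\alpha\text{ and }w\alpha\in\Gamma.\tag{6}$$

*Itô's formula.* Let $M_t=\sum_wm_t(w)u(wY_t)$. We have $M_t=\mathbb E(u(X_t)\mid Y)$ on $G$, hence for all $t$ by right-continuity. Let $\mathcal D$ be the differential part of (1). By (2) and the invariance of $k$,
$$\begin{aligned}dM_t={}&\sum_wm_t(w)\big[\nabla u(wY_t)\cdot w\,dB_t+\mathcal Du(wY_t)\,dt\big]\\&+\sum_{\alpha\in S}\sum_wm_t(w)\,\nabla u(wY_t)\cdot w\alpha\;dL^\alpha_t+\sum_wu(wY_t)\,dm_t(w).\end{aligned}$$

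On $Z_\alpha$ we have $wY_t=w\sigma_\alpha Y_t$, while $w\sigma_\alpha\alpha=-w\alpha$. The coset $\{w,w\sigma_\alpha\}$ therefore contributes $m^-_t\,\nabla u(wY_t)\cdot w\alpha$ to the coefficient of $dL^\alpha$. This vanishes, by (6) if $\Gamma=R$, and because $\nabla u(wY_t)=0$ if $u\in\mathbf C^2_K(E)$.

On $Z_\alpha$ the same coset contributes $u(wY_t)\,dm^+_t$ to the last sum. This vanishes too, because $m^+$ is locally Lipschitz near $Z_\alpha$ and $Z_\alpha$ has Lebesgue measure zero.

On $G$, equation (4) and the identity $w\sigma_\alpha=\sigma_{w\alpha}w$ turn the last sum into $\sum_wm_t(w)(\mathcal L-\mathcal D)u(wY_t)\,dt$. Hence
$$M_t-u(x)-\int_0^t\sum_wm_s(w)\,\mathcal Lu(wY_s)\,ds$$
is a local martingale. It is bounded on bounded intervals, so its expectation is zero. □

**Theorem 9.** *Let $R$ be any root system, $k\ge0$ any multiplicity function and $x$ any point of $\mathbb R^n$. Let $Y$ solve (2) with $y=\pi(x)$, and take $l=k$ and $\Gamma=R$.*

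(i) *Almost surely, exactly one path $X$ with $X_0=x$ and $\pi(X)=Y$ obeys the marks.*

(ii) *Let $w_0\in W$ satisfy $w_0y=x$. Almost surely, for each $t\in G$ there is a finite set $F_0$ of marks in $(0,t]$ such that*
$$X_t=f_F(w_0)\,Y_t\tag{7}$$
*for every finite set $F\supset F_0$ of marks in $(0,t]$.*

(iii) *$X$ is the Dunkl process started at $x$, and $Y$ is its radial part. Given $Y$, the label of $X$ is a Markov chain indexed by $G$.*

**Remark 10.** Uniqueness in (i) holds among all paths, adapted or not. If $k>0$, there are no marks of the second kind. Formula (7) then expresses the Dunkl process as an adapted functional of a Brownian motion and an independent Poisson random measure.

**Example 11.** In type $A_{n-1}$, the coordinates $Y_1\ge\dots\ge Y_n$ are the ranked positions of $n$ numbered particles. For each ordered pair $(i,j)$ with $i\neq j$, marks arrive at rate $k/(Y_i-Y_j)^2$. At such a mark the particles of ranks $i$ and $j$ compare their numbers, and the smaller number goes to rank $i$. For every $k>0$ this rule produces the Dunkl process, even if all the particles start at one point.

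**Example 12.** If $k\equiv0$, the theorem recovers Brownian motion in $\mathbb R^n$ from reflected Brownian motion in $\overline C$ and one fair coin for each excursion from a wall.

**Proof of Theorem 9 for $x\in E$.** Parts (i) and (ii) are contained in Lemma 7, and $X=X^{k,R}$. The conditional Markov property of the label was noted in the proof of Lemma 8. That lemma, applied to $u=e_\xi$, gives
$$\mathbb E\,e_\xi(X_t)=e^{-t\|\xi\|^2/2}e_\xi(x).$$
By Theorem 1(b), $X_t$ has density $p_t(x,\cdot)$. In particular,
$$\mathbb P(t\in G)=1\qquad\text{for every }t>0.\tag{8}$$
This also holds when $Y$ starts on $\partial C$. Indeed, by Theorem 2(a) some $r<t$ belongs to $G$ almost surely, and we apply the Markov property of $Y$ at $r$.

Now fix $s>0$. Given $Y$, the marks in $(0,s]$ are independent of the later marks, and their law depends only on $Y$ up to time $s$. Condition on $Y$ and the marks up to time $s$. Then $Y_{s+\cdot}$ and the later marks form a copy of the original construction, started at $Y_s\in C$. Since $w_t=\Phi_{s,t}(w_s)$, the process $X_{s+\cdot}$ is a copy of $X$ started at $X_s$. Thus $X$ is a càdlàg Markov process with transition densities $p_t$. □

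The case $x\notin E$ requires two more lemmas, in which $l=k$ and $\Gamma=R$. For a càdlàg path $X$ and a root $\beta$, call $\tau>0$ a *$\beta$-time* if $X_\tau=\sigma_\beta X_{\tau-}$. This covers both a jump along $\beta$ and a continuous visit to $H_\beta$.

Fix $\rho\in C$ and put $\psi(g)=\rho\cdot g\rho$ for $g\in W$.

**Lemma 13.** (i) *Let $w$ be a trajectory with path $X$, let $[a,b]$ be elementary of type $\alpha$, and put $\beta=w_a\alpha$. If $w_b\ne w_a$, then $w_b=\sigma_\beta w_a$ and $(a,b]$ contains a $\beta$-time. If $(a,b]$ contains a $\beta'$-time, then $\beta'=\pm\beta$ and $(a,b]$ contains a mark.*

(ii) *Let $w,w'\in W$, $g=w'w^{-1}$ and $\beta=w\alpha$. Apply $f_\alpha$ to both $w$ and $w'$. If $\beta$ and $g\beta$ have the same sign, then $g$ is unchanged. Otherwise $\psi(g)$ increases strictly.*

**Proof.** (i) During $[a,b]$ the label stays in $\{w_a,w_a\sigma_\alpha\}=\{w_a,\sigma_\beta w_a\}$. So each jump of $X$ is a reflection by $\sigma_\beta$ and occurs at a mark. At each time outside $G$, the path $X$ is continuous and lies on $H_\beta$ and on no other hyperplane. If there is such a time, Lemma 5(ii) provides a mark. If there is none, the label can change only by a jump. Both assertions follow.

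(ii) We have $w'\alpha=g\beta$. If the signs agree, both elements are multiplied on the right by $\sigma_\alpha$, or neither is. Otherwise exactly one is, and $g$ becomes $w'\sigma_\alpha w^{-1}=g\sigma_\beta$. Then
$$\psi(g\sigma_\beta)=\psi(g)-(\beta\cdot\rho)(g\beta\cdot\rho)>\psi(g).\qquad\square$$

**Lemma 14.** *Let $X^*$ be the Dunkl process started at $x\notin E$. There is a deterministic root system $R_*\subset R$ with reflection group $W_x$ such that, almost surely, the $\beta$-times of $X^*$ accumulate at $0$ for each $\beta\in R_*$.*

**Proof.** Let $R_*$ be the set of roots $\beta$ whose $\beta$-times accumulate at $0$. It is deterministic by Blumenthal's zero-one law. By right-continuity, $\sigma_\beta x=x$ for $\beta\in R_*$. The law of $X^*$ is $W_x$-invariant, and hence so is $R_*$. Thus $R_*$ is a root system, possibly empty, and its reflection group $W_*$ is a normal subgroup of $W_x$.

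For each $s>0$ we have $X^*_s\in E$ almost surely. After time $s$, therefore, $X^*$ has the law of a process already constructed. Let $w^*_t$ be its label. On some initial interval there are no $\beta$-times with $\beta\notin R_*$. By Lemmas 5(i) and 13(i), the coset $W_*w^*_t$ is constant on that interval.

By the zero-one law this coset is a deterministic $W_*w$. For $v\in W_x$, the corresponding coset of $vX^*$ is $W_*vw$. Since $vX^*$ and $X^*$ have the same law, $W_*vw=W_*w$, so $v\in W_*$. Hence $W_*=W_x$. □

**Proof of Theorem 9 for $x\notin E$.** Let $\Lambda=\{w\in W:wy=x\}$. By (M1) there is a random $\delta>0$ such that all the marks in $(0,\delta)$ have types orthogonal to $y$. Their folds map $\Lambda$ into itself.

*Step 1: approximation.* For $r>0$ let $X^{(r)}$ be the path on $[r,\infty)$ with label $\Phi_{r,\cdot}(w_0)$. By (8) and the regular case, it is a Dunkl process started at time $r$ from $w_0Y_r$.

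Fix $s>0$ and let $r\downarrow0$. Then $w_0Y_r\to x$, so $p_{s-r}(w_0Y_r,\cdot)\to p_s(x,\cdot)$ in $L^1$ almost surely, by Scheffé's lemma. By the Markov property, the law of $X^{(r)}$ on $[s,\infty)$ converges in total variation to that of $X^*$ on $[s,\infty)$.

*Step 2: coalescence.* Fix $t>0$ and $\eta>0$, and put $N=|W|$. By Lemma 14 we can choose deterministic times $0<s=t_0<\dots<t_N=t$ such that $X^*$ has the following property with probability at least $1-\eta$:

> each interval $(t_{j-1},t_j)$ contains a $\beta$-time for every $\beta\in R_*$.

By Step 1 we can fix $r<s$ such that $X^{(r)}$ has this property with probability at least $1-2\eta$. Suppose that it does, and that $\delta>t$.

Take any $w'\in\Lambda$. For $u\in[s,t]\cap G$ put
$$g_u=\Phi_{s,u}(w')\,\Phi_{r,u}(w_0)^{-1}.$$
Both labels lie in $\Lambda$, so $g_u\in W_x$. Each map $\Phi$ is a finite composition of folds. By Lemma 13(ii), $\psi(g_u)$ is therefore nondecreasing, and it increases strictly whenever $g_u$ changes.

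Suppose that $g_u$ is equal to a constant $g\ne1$ on $[t_{j-1},t_j]\cap G$. As $W_x$ is the reflection group of $R_*$, some $\beta\in R_*\cap R_+$ has $g\beta\in R_-$. Surround a $\beta$-time of $X^{(r)}$ by an elementary interval $[a,b]\subset(t_{j-1},t_j)$. By Lemmas 13(i) and 7(i), $\Phi_{a,b}$ is a fold $f_\alpha$ with $\Phi_{r,a}(w_0)\alpha=\pm\beta$. Lemma 13(ii) gives $g_b\ne g_a$, a contradiction.

So $\psi(g_u)$ increases strictly across each of the $N$ intervals until $g_u=1$, after which $g_u$ stays equal to $1$. Since $\psi$ takes at most $N$ values, $g_t=1$. Thus $\Phi_{s,t}$ is constant on $\Lambda$.

As $\eta$ is arbitrary, almost surely for every rational $t<\delta$ there is $s\in G\cap(0,t)$ such that $\Phi_{s,t}$ is constant on $\Lambda$.

*Step 3: conclusion.* Let $t\in G$. By Step 2, $\Phi_{s,t}$ is constant on $\Lambda$ for all small $s\in G$. Its value $w_t$ does not depend on such $s$, because $\Phi_{r,s}(\Lambda)\subset\Lambda$ for $r<s<\delta$.

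The function $w$ is a trajectory, and $w_t\in\Lambda$ for $t<\delta$. So its path $X$ tends to $x$ at time $0$, and obeys the marks by Lemma 7(iii). Any path from $x$ which obeys the marks has its label in $\Lambda$ at small times, by (L1). That label is a trajectory, so it equals $w$. This proves (i).

For (ii), choose $s<\delta$ with $\Phi_{s,t}$ constant on $\Lambda$, and take the set $F_0$ of Lemma 7(i) for $(s,t]$. The marks in $(0,s]$ keep $w_0$ inside $\Lambda$, so (7) holds.

Finally, fix $s>0$. Almost surely, $X=X^{(r)}$ on $[s,\infty)$ for all small rational $r$. By Step 1, $X$ has the law of $X^*$. Given $Y$, the label $w_s$ depends only on the marks up to time $s$, and $w_t=\Phi_{s,t}(w_s)$. So the label is a Markov chain. □

## 6. Reflection clocks and intermediate processes

Let $X$ be the Dunkl process of Theorem 9. Its jumps, read in the fundamental chamber, are described by the sets
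$$J^\alpha=\{t\in G\setminus\{0\}:w_t=w_{t-}\sigma_\alpha\},\qquad\alpha\in R_+ .$$

**Theorem 15.** (i) *Given $Y$, the sets $J^\alpha$ are independent Poisson processes on $G$ with intensities $k(\alpha)(\alpha\cdot Y_t)^{-2}dt$.*

(ii) *Suppose that $x\in E$ and $k\ge\frac12$. There are Poisson processes $N^\alpha$, $\alpha\in R_+$, with rates $k(\alpha)$, independent of each other and of $Y$, such that*
$$X_t=w_0\,\sigma_{\alpha(1)}\cdots\sigma_{\alpha(j)}\,Y_t .\tag{9}$$
*Here $\alpha(1),\dots,\alpha(j)$ are the indices, in chronological order, of the jumps made up to time $t$ by the processes $N^\alpha(A^\alpha_\cdot)$, where $A^\alpha_t=\int_0^t(\alpha\cdot Y_s)^{-2}ds$.*

(iii) *In every other case, $X$ is not almost surely equal to a measurable function of $(Y,(J^\alpha)_{\alpha\in R_+})$.*

**Proof.** (i) Given $Y$, the marks of type $\pm\alpha$ in $G$ form a Poisson process with twice the stated intensity, and carry independent fair signs. At each mark exactly one of the two signs moves $w_{t-}$, and $w_{t-}$ depends only on earlier marks. Consider the marks in finitely many compact subintervals of $G$, in chronological order. Each of them moves the label with probability $\frac12$, independently of the preceding ones. The claim follows by thinning.

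(ii) Here $G=[0,\infty)$, so the clocks $A^\alpha$ are finite. They tend to infinity, because $(\alpha\cdot Y)^2\le2\|Y\|^2$ and $\|Y\|$ is a Bessel process of dimension at least $2$. Let $N^\alpha$ count the image of $J^\alpha$ under $A^\alpha$, and apply (i).

(iii) The time $T=\inf\{t\ge0:X_t\notin E\}$ is almost surely finite, by the hitting result quoted in Section 3. Let $\beta$ be the first root, in a fixed list, with $X_T\in H_\beta$. Define $X'=X$ before $T$ and $X'=\sigma_\beta X$ from $T$ on. By the strong Markov property and Theorem 1(a), $X'$ has the law of $X$.

After $T$, the label of $X'$ is $\sigma_\beta w_t$. So $X'$ has the same radial part and the same sets $J^\alpha$ as $X$. If $X$ were a measurable function of these data, we would have $X'=X$ almost surely. But $X'_t\ne X_t$ for all $t\in G$ with $t>T$. □

**Remark 16.** The loss of information in (iii) resembles that in Tsirelson's example ([14], Chapter IX). It shows that (9) cannot be extended, so that a noise richer than the reflections is needed in Theorem 9.

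**Remark 17.** Write $R_+=\{\alpha_1,\dots,\alpha_m\}$ and $R^i=\{\pm\alpha_1,\dots,\pm\alpha_i\}$. The closed formula of [4] for step $i$ requires $\sigma_{\alpha_i}(R^{i-1})=R^{i-1}$. Under this condition, step $i$ multiplies the order of the group generated so far by $1$ or $2$. So the condition can hold for all $i$ only if $|W|$ is a power of $2$. This excludes $A_2$ and every irreducible root system of rank at least $3$. Formula (9) has no such restriction.

We now return to general $l$ and $\Gamma$.

**Theorem 18.** *Let $k,l\ge0$ be multiplicity functions, let $\Gamma=-\Gamma\subset R$, and let $x\in E$.*

(i) *$X^{l,\Gamma}$ is a Markov process with radial part $Y$. Its extended generator is given by $\mathcal L^\Gamma_{k,l}$ on $\mathbf C^2_K(E)$.*

(ii) *Let $\beta\in R\setminus\Gamma$ satisfy $\sigma_\beta(\Gamma)=\Gamma$, and put $\Gamma'=\Gamma\cup\{\pm\beta\}$ and $X=X^{l,\Gamma}$. Then $X^{l,\Gamma'}$ has the same finite-dimensional distributions as $(\sigma_\beta^{\epsilon_t}X_t)$. Here, given $X$, the process $(\epsilon_t)_{t\in G}$ takes values in $\mathbb Z/2\mathbb Z$, starts at $0$ and has independent increments with*
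$$\mathbb E\big[(-1)^{\epsilon_t-\epsilon_s}\mid X\big]=\mathbb I_{\{X\text{ avoids }H_\beta\text{ on }[s,t]\}}\exp\Big(-2l(\beta)\int_s^t\frac{dr}{(\beta\cdot X_r)^2}\Big).\tag{10}$$

**Proof.** (i) Given (8), the proof of the Markov property in Theorem 9 applies to any $l$ and $\Gamma$. For $u\in\mathbf C^2_K(E)$ the function $\mathcal L^\Gamma_{k,l}u$ is bounded. Lemma 8 and the Markov property show that $u(X_t)-\int_0^t\mathcal L^\Gamma_{k,l}u(X_s)\,ds$ is a martingale.

(ii) Let $v$ be the label of $X$. Draw a second family of marks, independent of the first given $Y$. The proof of Lemma 5 splits each interval with endpoints in $G$ into finitely many intervals which are elementary, of a common type, for both families. On such an interval, of type $\alpha$, the pair $\pm v\alpha$ is constant. If this pair is $\pm\beta$, then $v$ itself is constant, since $\beta\notin\Gamma$.

Let a mark of type $\alpha$ from the second family set $\epsilon$ to $0$ if $v\alpha=\beta$, set it to $1$ if $v\alpha=-\beta$, and do nothing otherwise. For $t\in G$, the value $\epsilon_t$ is given by the last such resetting before $t$, and is $0$ if there is none.

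Given $Y$ and the first family, the resettings have independent fair values. They occur on $G$ at rate $2l(\beta)(\beta\cdot X_t)^{-2}$. By (M2), one occurs almost surely in any interval with endpoints in $G$ during which $X$ hits $H_\beta$. Hence $\epsilon$ has independent increments, and the left side of (10) is the conditional probability of no resetting in $(s,t]$. This proves (10).

To identify the law, we truncate both families. Keep the marks of the first kind with $|\alpha\cdot Y_t|>1/N$, and the marks of the second kind attached to components of length greater than $1/N$. Given $Y$, the rules above now define a Markov chain $(v^N,\epsilon^N)$ driven by finitely many marks in each bounded interval. Put $w^N=\sigma_\beta^{\epsilon^N}v^N$.

If $v^N\alpha\in\Gamma$, the first family moves $v^N$ to $v^N\sigma_\alpha$. If $v^N\alpha=\pm\beta$, the second family changes $\epsilon^N$. In both cases $w^N$ moves to $w^N\sigma_\alpha$. It does so at the truncated rate $l(\alpha)(\alpha\cdot Y_t)^{-2}$, or with probability $\frac12$ at a retained time of the second kind. Moreover, $v^N\alpha\in\Gamma'$ if and only if $w^N\alpha\in\Gamma'$, because $\sigma_\beta(\Gamma')=\Gamma'$. So, given $Y$, the process $w^N$ has the law of the truncated label for $\Gamma'$.

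For large $N$, the last marks of the finitely many elementary intervals before a given $t\in G$ are all retained. From then on, the truncated values at $t$ equal the untruncated ones. Letting $N\to\infty$ and using (8) proves the claim. □

With $l=k$, the processes $X^{k,R^i}$, $0\le i\le m$, are all built from the same marks. They lead from $w_0Y$ to the Dunkl process by adding one direction of jumps at each step. When $k\ge\frac12$ they are the processes $Y^i$ of [4], by the uniqueness result in Lemma 18 of that paper. In that case (10) describes the parity of a time-changed Poisson process, and we recover Theorem 19(iii) of [4].

Finally, the choice $\Gamma=R$, $l=k'$ constructs the two-parameter $(k,k')$-Dunkl process for all $k,k'\ge0$ and $x\in E$, whereas [4] requires $k\ge\frac12$. When $Y$ reaches the walls, test functions in $\mathbf C^2_K(E)$ do not prescribe the behaviour there, and we make no uniqueness claim for that martingale problem. Our construction specifies this behaviour: after a visit to $H_\beta$ the process leaves on either side with equal probability if $\beta\in\Gamma$, and stays on its side otherwise.
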